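\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Persistence of invariant tori under chaotic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Kolmogorov's theorem holds for analytic symplectic maps forced by a suitable minimal set of almost full entropy in any mixing subshift of finite type and, for a dense set of frequencies, for maps forced by the Thue--Morse sequence.
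\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be a real analytic function near $0\in\R^d$, and let
\[
T(x,y)=(x+\nabla h(y),y),\qquad x\in\T^d=\R^d/\Z^d .
\]
We assume that $B=D^2h(0)$ is invertible and that $\omega=\nabla h(0)$ is Diophantine: for some $\gamma>0$ and $\tau\ge1$, we have $\dist(m\cdot\omega,\Z)\ge\gamma|m|^{-\tau}$ for all $m\in\Z^d\setminus\{0\}$. We study the time-dependent system
\[
z_{n+1}=f_{u_n}(z_n),
\]
where $(f_u)_{u\in\T^k}$ is an analytic family of exact symplectic maps close to $T$, and $(u_n)_{n\in\Z}$ is a sequence in $\T^k$, called the \emph{signal}. The torus $\{y=0\}$ can survive signals of positive entropy:

\begin{theorem}\label{th:main}
Let $(Y,\sigma)$ be a mixing subshift of finite type and let $\pi\colon Y\to\T^k$ be H\"older continuous. For every $\eta>0$ there is a minimal subshift $X\subset Y$, with topological entropy $\ent(X)>\ent(Y)-\eta$, such that the set of signals $\{(\pi(\sigma^n\xi))_{n\in\Z}:\xi\in X\}$ is stable.
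\end{theorem}

Stability has the following meaning. Write
\[
U(r,s)=\{(x,y)\in\C^d/\Z^d\times\C^d:|\im x|<r,\ |y|<s\},\qquad U(r)=U(r,r),
\]
and fix $0<\rho\le1/2$ such that $h$ is holomorphic near $\{|y|\le3\rho\}$. A real analytic family $(f_u)$ of exact symplectic maps is an \emph{$\eps$-perturbation} if it extends holomorphically to $\{|\im u|<2\rho\}\times U(2\rho)$ and $|f_u-T|\le\eps$ there. A set of signals is \emph{stable} if there are $\eps_0,C_0>0$ with this property: for every $\eps\le\eps_0$, every $\eps$-perturbation and every signal in the set, there are real analytic maps $K_n\colon\T^d\to\T^d\times\R^d$, $n\in\Z$, such that
\begin{equation}\label{eq:torus}
f_{u_n}(K_n(\theta))=K_{n+1}(\theta+\omega),\qquad
\sup_{n\in\Z}\ \sup_{|\im\theta|<\rho/16}|K_n(\theta)-(\theta,0)|\le C_0\eps .
\end{equation}
For small $\eps$ the $K_n$ are embeddings, and when $d=1$ they are barriers for all time. Note that $X$ is chosen \emph{before} the perturbation: one set of signals serves for all perturbations.

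There are two basic examples. First, $\pi$ may be the finite-to-one coding of a hyperbolic automorphism of $\T^k$ by a Markov partition \cite{bowen}. Then the tori persist over a minimal set of the automorphism with almost full entropy. Second, we may take $Y=\{0,1\}^\Z$ and $\pi(\xi)=\xi_0/2$. This describes two arbitrary maps near $T$ composed in the order given by $\xi$ (interpolate their generating functions by $\cos2\pi u$, and decrease $\rho$).

In the second setting we also have an explicit signal. Let $t_n\in\{0,1\}$ be the parity of the sum of the binary digits of $n$. The \emph{Thue--Morse subshift} is the set of bi-infinite sequences all of whose finite subwords occur in $t_0t_1t_2\dots=01101001\dots$

\begin{theorem}\label{th:tm}
There is a dense set $\Omega\subset\R^d$ of Diophantine vectors such that, if $\omega\in\Omega$, the signals $(\xi_n/2)_{n\in\Z}$ with $\xi$ in the Thue--Morse subshift form a stable set.
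\end{theorem}

For instance, if $\eps$ is small then every orbit of the kicked rotor
\[
y_{n+1}=y_n+\eps(-1)^{t_n}\sin2\pi x_n,\qquad x_{n+1}=x_n+y_{n+1}
\]
has bounded momentum. Both theorems also apply to Littlewood's boundedness problem, with no smallness assumption.

\begin{corollary}\label{cor:duffing}
Let $\mc B$ be the set of $\xi\in\{0,1\}^\N$ such that all solutions of
\begin{equation}\label{eq:duffing}
\ddot v+v^3=(-1)^{\xi_{\lfloor t\rfloor}},\qquad t\ge0,
\end{equation}
are bounded. Then $\mc B$ contains the Thue--Morse sequence. As a set of binary expansions in $[0,1]$, it has Hausdorff dimension one and Lebesgue measure zero.
\end{corollary}

For periodic signals, stability is the classical KAM theorem \cite{kolmogorov,arnold,moser}, and boundedness for \eqref{eq:duffing} is due to Morris \cite{morris}. These results have been extended to quasi-periodic and almost periodic time dependence; see \cite{lz,huang-li}. For other time dependence, the available results are of two kinds. Either they give stability for a long but finite time \cite{gz}, or they assume that the perturbation decays in time \cite{fw,cdll,st}. Wiggins and Mancho \cite{wm} pointed out the lack of an aperiodic KAM theorem in their study of barriers to transport in fluids. This raises the problem of whether KAM tori can withstand a forcing which neither decays nor is almost periodic. Theorems \ref{th:main} and \ref{th:tm} show that they can, and to our knowledge they are the first results to do so.

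One might have expected the opposite answer. When two twist maps may be composed in any order, orbits generically drift \cite{moeckel,lecalvez}. For Thue--Morse driving of many-body systems, what has been proved or observed is slow heating \cite{mori,yan}. Absence of heating under this driving is known for products of M\"obius matrices at special parameter values \cite{mo}.

Some selection of the signal is unavoidable. We show in Proposition \ref{pro:sturm} that no Sturmian signal is stable, whatever the frequency. In particular, one cannot take $X=Y$ in the second example above. Thus aperiodic sequences of the lowest possible complexity are unstable, while some sequences of almost maximal entropy are stable.

Our method leaves the following open.

\begin{question}\mbox{}
\begin{enumerate}
\item Does Theorem \ref{th:main} hold for perturbations of class $C^r$ with $r$ large?
\item Which substitution sequences are stable for some frequency?
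\end{enumerate}
\end{question}

The proof runs as follows. In \S\ref{sec:obstruction} we identify the linear obstruction to stability: certain exponential sums of the signal must be bounded. To remove it, together with its nonlinear counterparts, we cut the signal into blocks at a sequence of scales. To each block we attach a Melnikov function. In \S\ref{sec:normal} we show that a KAM step can be performed as soon as all permitted blocks have nearly the same Melnikov function. This function depends on the perturbation, but it does so holomorphically, and by \S\ref{sec:param} there are few such functions up to the required precision. In \S\ref{sec:words} we deduce that many blocks share the same one, and we check that the two Thue--Morse blocks do. The theorems are proved in \S\ref{sec:proof} and the corollary in \S\ref{sec:duffing}.

Several ingredients are classical. The KAM step follows Arnold and Moser \cite{arnold,moser}, and the counting of analytic functions follows Kolmogorov and Tikhomirov \cite{kt}. Building minimal subshifts of large entropy from nested blocks is standard \cite{grillenberger}. Selecting many words with equal moments, and Prouhet's product identity for the Thue--Morse word, are familiar from the theory of spectral-null codes \cite{ms,rsv}, which treats the linear problem.

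\section{An obstruction to stability}\label{sec:obstruction}

We write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. We use the $\ell^1$ norm for integer vectors and the maximum norm for other vectors. Maps of $\C^d/\Z^d\times\C^d$ are identified with their natural lifts.

\begin{lemma}\label{lem:sums}
If a signal $(u_n)$ is stable, then for all $l\in\Z^k$ and $m\in\Z^d\setminus\{0\}$ the sums $\sum_{0\le n<L}\ee(l\cdot u_n+n\,m\cdot\omega)$ are bounded in $L$.
\end{lemma}
\begin{proof}
Take $f_u(x,y)=T(x,\,y+\eps m\cos2\pi(l\cdot u+m\cdot x))$. Along the orbit $(x_n,y_n)=K_n(\theta+n\omega)$, the bound in \eqref{eq:torus} gives
\[
\eps\,\Bigl|\sum_{0\le n<L}\cos2\pi\bigl(l\cdot u_n+m\cdot(\theta+n\omega)\bigr)\Bigr|\le C\eps+CL\eps^2,
\]
with $C$ independent of $\eps$, $L$ and $\theta$. Divide by $\eps$, let $\eps\to0$, and vary $\theta$.
\end{proof}

\begin{proposition}\label{pro:sturm}
If $\xi$ belongs to a Sturmian subshift, the signal $(\xi_n/2)$ is not stable.
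\end{proposition}
\begin{proof}
The subshift $X$ is minimal, and it contains two sequences $\xi'$, $\xi''$ which differ only at positions $0$ and $1$, where they read $01$ and $10$ \cite[Ch.~2]{lothaire}. Let $a=\ee(\omega_1)\ne1$. If the signal is stable, Lemma \ref{lem:sums} and minimality imply that $\sum_{0\le n<L}(-1)^{\xi_n}a^n$ is bounded for every $\xi\in X$.

Consider the map $(\xi,v)\mapsto(\sigma\xi,av)$ of $X\times S^1$. The rotations of one minimal set cover $X\times S^1$, so this space is a disjoint union of minimal sets. The points $(\xi',1)$ and $(\xi'',1)$ are asymptotic in both time directions, and hence lie in the same minimal set. On that set the function $(-1)^{\xi_0}v$ has bounded Birkhoff sums, so it is the coboundary of a continuous function by the Gottschalk--Hedlund theorem \cite{gh}. Telescoping along the two orbits gives
\[
0=\sum_{n\in\Z}\bigl((-1)^{\xi'_n}-(-1)^{\xi''_n}\bigr)a^n=2-2a,
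\]
a contradiction.
\end{proof}

\section{Perturbations as parameters}\label{sec:param}

We treat all perturbations at once by regarding their coefficients as complex variables. A small holomorphic function $S$ on $U(\rho/2)$ generates an exact symplectic map $\Theta_S\colon(x,y)\mapsto(x',y')$ on $U(\rho/4)$ through
\[
x'=x+\partial_{y'}S(x,y'),\qquad y=y'+\partial_xS(x,y').
\]
Conversely, if $(f_u)$ is an $\eps$-perturbation and $\eps$ is small, then $f_u=T\circ\Theta_{S(u,\cdot)}$, where $S$ is real analytic and $|S|\le C_1\eps$ on $\{|\im u|<\rho\}\times U(\rho)$. Indeed, $S$ is a primitive of the exact form $(y-y')\cdot dx+(x'-x)\cdot dy'$, where $(x',y')=T^{-1}f_u(x,y)$.

Let $\mc J=\Z^k\times\Z^d\times\N^d$, and for $j=(l,m,\alpha)\in\mc J$ put $|j|=1+|l|+|m|+|\alpha|$. Let $\Lambda(r)$ be the set of finitely supported $\lambda\in\C^{\mc J}$ with $|\lambda_j|<e^{r|j|}$ for all $j$, and put
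\[
\mc U(r,s)=U(r,s)\times\Lambda(r).
\]
A function on $\mc U(r,s)$ is called holomorphic if it is holomorphic in $(x,y)$ and any finite set of the $\lambda_j$. Given $\eps_*>0$, to be fixed later, define
\begin{equation}\label{eq:family}
S^\lambda(u,x,y)=\eps_*\sum_{j=(l,m,\alpha)}\lambda_j\,e^{-2\pi\rho(|l|+|m|)}\,\ee(l\cdot u+m\cdot x)\,(y/\rho)^\alpha
\end{equation}
and $f^\lambda_u=T\circ\Theta_{S^\lambda(u,\cdot)}$. We call $\lambda$ \emph{real} if $S^\lambda$ is real for real arguments.

For $\lambda\in\Lambda(\rho/8)$ we have $|S^\lambda|\le C\eps_*$ on $\{|\im u|<\rho/2\}\times U(\rho/2)$. So for small $\eps_*$ the maps $f_u^\lambda$ are defined on $U(\rho/4)$ and are $C\eps_*$-close to $T$. They are Lipschitz in $(u,x,y)\in\T^k\times U(\rho/4)$, with a constant independent of $\lambda$ and $\eps_*$.

By Cauchy's estimates, the generating function of an $\eps$-perturbation is an infinite series of the form \eqref{eq:family} with
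\begin{equation}\label{eq:coef}
|\lambda_j|\le C_1\eps/\eps_*\qquad\text{for all }j .
\end{equation}
Truncating it to $|j|\le i$ gives real parameters $\lambda^i$ such that $f_u^{\lambda^i}\to f_u$ uniformly on $\T^k\times U(\rho/4)$.

Although there are infinitely many variables, bounded holomorphic functions are few in the following sense. Put $\kappa=k+2d+1$.

\begin{lemma}\label{lem:count}
Let $N\ge1$, and let $q$ be large enough in terms of $N$, $d$ and $k$. Suppose that $(\log q)^{-1/(2\kappa)}\le\delta<r\le1/2$. Then the holomorphic functions on $\mc U(r,s)$ which are bounded by $1$ can be divided into at most $e^{\sqrt q}$ classes, so that two functions in the same class differ by at most $q^{-2N}/2$ on $\mc U(r-\delta,s/2)$.
\end{lemma}
\begin{proof}
Expand the functions in the monomials $\mathfrak m=c\,\ee(m\cdot x)y^\alpha\lambda^\nu$, where $c>0$ is chosen so that $|\mathfrak m|$ has supremum $1$ on $\mc U(r,s)$. All coefficients lie in the closed unit disk. Define the weight of $\mathfrak m$ by
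\[
w(\mathfrak m)=|m|+|\alpha|+\sum_j\nu_j|j| .
\]
On $\mc U(r-\delta,s/2)$ we have $|\mathfrak m|\le e^{-\delta w(\mathfrak m)}$. For $0<t\le1$,
\[
Z(t):=\sum_{\mathfrak m}e^{-tw(\mathfrak m)}\le Ct^{-2d}\prod_{j\in\mc J}(1-e^{-t|j|})^{-1}\le\exp(Ct^{-\kappa}),
\]
because $-\log(1-e^{-t|j|})\le2t^{-1}e^{-t|j|}$ and $\sum_je^{-t|j|}\le Ct^{-k-2d}$. By the hypothesis on $\delta$, it follows that $Z(a\delta)=q^{o(1)}$ for each fixed $a\in(0,1]$.

Let $L=6N\delta^{-1}\log q$. On the smaller domain, the monomials of weight greater than $L$ contribute at most
\[
e^{-\delta L/2}Z(\delta/2)=q^{-3N+o(1)}\le q^{-2N}/8 .
\]
The number of remaining monomials is at most $e^{tL}Z(t)$ for any $t\in(0,1]$. With $t=\delta/(24N)$ this is $q^{1/4+o(1)}\le q^{1/3}$.

Cut the unit disk into at most $q^{7N}$ pieces of diameter at most $q^{-3N}$, and classify the functions by the pieces containing their remaining coefficients. There are at most $q^{7Nq^{1/3}}\le e^{\sqrt q}$ classes. Two functions in one class differ by at most $q^{1/3-3N}+q^{-2N}/4\le q^{-2N}/2$.
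\end{proof}

\section{Normal forms along blocks}\label{sec:normal}

From now on $Y\subset\mc A^\Z$ is a subshift over a finite alphabet and $\pi\colon Y\to\T^k$ is H\"older continuous. For $\xi\in Y$ and $t\ge0$ we write
\[
f_\xi^t=f^\lambda_{\pi(\sigma^{t-1}\xi)}\circ\dots\circ f^\lambda_{\pi(\xi)},
\]
leaving $\lambda$ implicit. If $W$ is a set of words of length $q$, then $[W]$ denotes the set of sequences $\xi$ with $\xi_{jq}\dots\xi_{jq+q-1}\in W$ for all $j\in\Z$.

The block lengths are $q_i=2^{p_i}$, where $p_0=1$ and $p_{i+1}=\lceil3p_i/2\rceil$. Thus $q_i^{3/2}\le q_{i+1}\le2q_i^{3/2}$. The construction starts at a large index $i_0$. For $i\ge i_0$ put
\[
s_i=q_i^{-3\tau-3},\qquad\mu_i=q_i^{-N},\qquad\delta_i=i^{-2},\qquad b_i=q_{i+1}/q_i,
\]
\[
r_i=\frac\rho8-8\sum_{i_0\le j<i}\delta_j,\qquad c_i=q_{i_0}^{-1}+\sum_{i_0\le j<i}q_j^{-1}.
\]
We write $U_i^l=U(r_i-l\delta_i,2^{-l}s_i)$ and $\mc U_i^l=\mc U(r_i-l\delta_i,2^{-l}s_i)$ for $0\le l\le8$.

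The constants are chosen in this order. The integer $N$ depends only on $d$ and $\tau$, and is specified below. Next, $i_0$ is taken large in terms of all the data; in particular $r_i\ge\rho/10$, the $c_i\le3/q_{i_0}$ are small, and $\mc U_{i+1}^0\subset\mc U_i^8$. Finally $\eps_*$ is taken small.

\begin{definition}\label{def:normal}
Let $W$ be a nonempty set of words of length $q_i$ with $[W]\subset Y$. A \emph{normal form of order $i$} for $W$ consists of a function $h_i(y)$, a map $\Phi_i$, and exact symplectic maps $\psi_\xi$ for $\xi\in[W]$. They are holomorphic on $\mc U_i^0$ and real for real $\lambda$, and $\Phi_i=\psi_\xi=\id$ when $\lambda=0$. Writing
\[
T_i(x,y)=(x+\nabla h_i(y),y),\qquad g_\xi=T_i^{q_i}\circ\psi_\xi,
\]
we require the following.
\begin{enumerate}
\item[(N1)] $\nabla h_i(0)=\omega$, and $|D^2h_i-B|\le c_i$ and $|D\Phi_i-I|\le c_i$ on $\mc U_i^0$.
\item[(N2)] $|\psi_\xi-\id|\le\mu_i$ on $\mc U_i^0$.
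\item[(N3)] On $\mc U_i^1$, the maps $f_\xi^t\Phi_i$ are defined for $0\le t\le q_i$, and
\[
|f_\xi^t\Phi_i(x,y)-(x+t\omega,0)|\le c_i,\qquad f_\xi^{q_i}\Phi_i=\Phi_ig_\xi .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:start}
If $\eps_*$ is small enough, every nonempty set $W$ of words of length $q_{i_0}$ with $[W]\subset Y$ has a normal form of order $i_0$.
\end{lemma}
\begin{proof}
Let $q=q_{i_0}$. Take $h_{i_0}=h$, $\Phi_{i_0}=\id$ and $\psi_\xi=T^{-q}f_\xi^q$. For $|y|<s_{i_0}$ and $0\le t\le q$, both $|D^2h-B|$ and $|T^t(x,y)-(x+t\omega,0)|$ are at most $Cqs_{i_0}\le1/(2q)$. As $\eps_*\to0$, the maps $f_\xi^t$ with $t\le q$ converge to $T^t$ uniformly in $\xi$ and on $\mc U^0_{i_0}$.
\end{proof}

Now fix a normal form of order $i$ for $W$. We drop the index $i$ from $q$, $r$, $s$, $\mu$, $\delta$, $b$, $U^l$ and $\mc U^l$, and write $Q=q_{i+1}=bq$. Estimates on $U^l$ are understood to hold for all $\lambda\in\Lambda(r-l\delta)$ and all $\xi$. By (N1),
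\begin{equation}\label{eq:shear}
|T_i^t(x,y)-(x+t\omega,y)|\le CQs\le q^{-2}\qquad(|t|\le Q,\ |y|<s).
\end{equation}
Hence $T_i^t(U^{l+1})\subset U^l$ for $|t|\le Q$.

We write $O_*(\mu^a)$ for a quantity bounded by $q^A\mu^a$, where $A$ depends only on $d$ and $\tau$. Each point of $U^{l+1}$ is the center of a polydisk of radius $2^{-9}s$ contained in $U^l$. So differentiation preserves $O_*(\mu^a)$, at the cost of passing from $U^l$ to $U^{l+1}$. Only finitely many exponents $A$ occur below, and none depends on $N$. We fix $N>2A+3\tau+4$ for all of them. Then, as $i_0$ is large,
\begin{equation}\label{eq:N}
O_*(\mu)\le s/q,\qquad O_*(\mu^2)\le\mu_{i+1}.
\end{equation}
In particular, a displacement $O_*(\mu)$ takes $U^{l+1}$ into $U^l$.

Let $J\nabla S=(\partial_yS,-\partial_xS)$. We say that $\psi\approx S$ on $U^l$ if on that domain
\[
J\nabla S=O_*(\mu)\qquad\text{and}\qquad\psi=\id+J\nabla S+O_*(\mu^2).
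\]

\begin{lemma}\label{lem:calculus}\mbox{}
\begin{enumerate}
\item Write $\psi_\xi=\id+(\alpha,\beta)$. There is a unique function $S_\xi$ with
\begin{equation}\label{eq:S}
dS_\xi=\alpha\cdot dy-\beta\cdot dx-\beta\cdot d\alpha,\qquad S_\xi(0,0)=0 .
\end{equation}
On $U^1$ we have $S_\xi=O_*(\mu)$ and $\psi_\xi\approx S_\xi$.
\item If $\psi\approx S$ on $U^l$ and $|t|\le Q$, then $T_i^{-t}\psi T_i^t\approx S\circ T_i^t$ on $U^{l+1}$.
\item If $\psi_j\approx S_j$ on $U^l$ for $0\le j<n$, where $n\le Q$, then $\psi_{n-1}\cdots\psi_0\approx\sum_jS_j$ on $U^{l+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form in \eqref{eq:S} equals $d(y\cdot\alpha)-(\psi_\xi^*(y\cdot dx)-y\cdot dx)$, so it is exact. On $U^1$ its last term is $O_*(\mu^2)$.

(2) Expand $T_i^{-t}$ to first order at $T_i^t(z)$. Its first two derivatives are $O_*(1)$ on the relevant segment. Since $T_i^t$ is symplectic, $(DT_i^t)^{-1}(J\nabla S)\circ T_i^t=J\nabla(S\circ T_i^t)$.

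(3) Let $z_0\in U^{l+2}$ and $z_{j+1}=\psi_j(z_j)$. By induction, $|z_j-z_0|\le j\max_a\sup|\psi_a-\id|=O_*(\mu)$. So these points stay in $U^{l+1}$, where $D\psi_j-I=O_*(\mu)$. Therefore
\[
z_n-z_0=\sum_j(\psi_j-\id)(z_j)=\sum_j(\psi_j-\id)(z_0)+O_*(\mu^2).\qedhere
\]
\end{proof}

\begin{definition}\label{def:coherent}
The \emph{Melnikov function} of $\xi\in[W]$ is
\[
M_\xi=\sum_{j=0}^{b-1}S_{\sigma^{jq}\xi}\circ T_i^{jq}.
\]
It is holomorphic and $O_*(\mu)$ on $\mc U^2$. A nonempty set $W'\subset W^b$ of words of length $Q$ is \emph{coherent} if $|M_\xi-M_{\xi'}|\le\mu^2$ on $\mc U^3$ for all $\xi,\xi'\in[W']$.
\end{definition}

\begin{proposition}\label{pro:step}
Every coherent set $W'$ has a normal form of order $i+1$.
\end{proposition}
\begin{proof}
Fix one element of $[W']$ and call its Melnikov function $M$. For $\xi\in[W']$ let $G_\xi=g_{\sigma^{(b-1)q}\xi}\cdots g_{\sigma^q\xi}\,g_\xi$. The map $T_i^{-Q}G_\xi$ is the composition of the maps $T_i^{-jq}\psi_{\sigma^{jq}\xi}T_i^{jq}$, $0\le j<b$. By Lemma \ref{lem:calculus} and coherence,
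\begin{equation}\label{eq:G}
T_i^{-Q}G_\xi\approx M\qquad\text{on }U^4 .
\end{equation}
The right side does not depend on $\xi$, so we can proceed as for a single map.

Write $M=\sum_m\widehat M_m(y)\ee(m\cdot x)$ and put
\[
\chi=\sum_{0<|m|\le q}\frac{\widehat M_m(y)\,\ee(m\cdot x)}{\ee(Qm\cdot\nabla h_i(y))-1}.
\]
For $0<|m|\le q$ and $|y|<s$ we have
\[
\dist(Qm\cdot\omega,\Z)\ge\gamma(Qq)^{-\tau}\ge2q^{-3\tau},\qquad
|Qm\cdot(\nabla h_i(y)-\omega)|\le CQqs\le q^{-3\tau}.
\]
So the denominators are at least $q^{-3\tau}/C$ in modulus, and $\chi=O_*(\mu)$ on $U^2$. On $U^3$,
\begin{equation}\label{eq:hom}
|M+\chi-\chi\circ T_i^Q-\widehat M_0|\le\sum_{|m|>q}e^{-2\pi\delta|m|}\le\mu^2 .
\end{equation}

Let $\phi$ be the time-one map of $J\nabla\chi$. It is exact symplectic, and $\phi^{\pm1}\approx\pm\chi$ on $U^4$. Let $\tilde h=h_i+\widehat M_0/Q$ and $\tilde T(x,y)=(x+\nabla\tilde h(y),y)$. Then $\tilde T^{-Q}T_i^Q=\id-J\nabla\widehat M_0$. We factor
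\[
\tilde T^{-Q}\phi^{-1}G_\xi\,\phi=(\tilde T^{-Q}T_i^Q)\,(T_i^{-Q}\phi^{-1}T_i^Q)\,(T_i^{-Q}G_\xi)\,\phi .
\]
By Lemma \ref{lem:calculus}, \eqref{eq:G} and \eqref{eq:hom}, this map is $\id+O_*(\mu^2)$ on $U^7$.

Next we restore the frequency. For $|y|<s/8$, the first two derivatives of $\tilde h-h_i$ are $O_*(\mu)$. By (N1), the map $y\mapsto y-B^{-1}(\nabla\tilde h(y)-\omega)$ is a $\frac12$-contraction on $|y|\le s/16$, and it moves the origin by $O_*(\mu)$. Its fixed point $\zeta=O_*(\mu)$ is holomorphic in $\lambda$ and satisfies $\nabla\tilde h(\zeta)=\omega$. Let $R(x,y)=(x,y+\zeta)$ and $\Psi=\phi R$, and define
\[
h_{i+1}(y)=\tilde h(y+\zeta),\qquad\Phi_{i+1}=\Phi_i\Psi,\qquad
\psi'_\xi=R^{-1}\tilde T^{-Q}\phi^{-1}G_\xi\,\phi R .
\]
Conjugation by $R$ preserves exactness, so $\psi'_\xi$ is exact symplectic. The associated block map is $g'_\xi=T_{i+1}^Q\psi'_\xi=\Psi^{-1}G_\xi\Psi$. All these objects are holomorphic on $\mc U^8\supset\mc U^0_{i+1}$ and real for real $\lambda$. When $\lambda=0$, the quantities $M$, $\chi$ and $\zeta$ vanish, so $\Phi_{i+1}=\psi'_\xi=\id$.

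On $U^8$, both $\Psi-\id$ and $D\Psi-I$ are $O_*(\mu)$, and $\psi'_\xi-\id=O_*(\mu^2)$. Since $c_{i+1}=c_i+1/q$, conditions (N1) and (N2) of order $i+1$ follow from \eqref{eq:N}.

For (N3), let $z=(x,y)\in U^1_{i+1}$, $z_0=\Psi(z)$ and $z_{j+1}=g_{\sigma^{jq}\xi}(z_j)$. The proof of \eqref{eq:G} shows that $z_j=T_i^{jq}(z+O_*(\mu))$ for $j\le b$. By \eqref{eq:shear}, $z_j$ lies in $U^1$ and its angular coordinate is within $1/q$ of $x+jq\omega$. Condition (N3) of order $i$ gives
\[
f_\xi^{jq+t}\Phi_{i+1}(z)=f^t_{\sigma^{jq}\xi}\Phi_i(z_j)\qquad(0\le j<b,\ 0\le t\le q),
\]
and shows that this point is within $c_i+1/q$ of $(x+(jq+t)\omega,0)$. Finally, $f_\xi^Q\Phi_{i+1}(z)=\Phi_iG_\xi\Psi(z)=\Phi_{i+1}g'_\xi(z)$.
\end{proof}

\section{Coherent sets of words}\label{sec:words}

We keep the notation of \S\ref{sec:normal}, and put $\ell=\lfloor\sqrt b\rfloor$. First we show that distant symbols have almost no effect on the Melnikov function.

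\begin{lemma}\label{lem:local}
If $\xi,\xi'\in[W]$ agree at all positions in $[-\ell q,Q+\ell q)$, then $|M_\xi-M_{\xi'}|\le\mu^2/4$ on $\mc U^3$.
\end{lemma}
\begin{proof}
Since $\pi$ is H\"older, there is $\vartheta<1$ such that $\pi(\sigma^n\xi)$ and $\pi(\sigma^n\xi')$ are $C\vartheta^{\ell q}$-close for $0\le n<Q$. Fix $0\le j<b$. The orbits in (N3) stay in $U(\rho/4)$, where the maps $f_u^\lambda$ are uniformly Lipschitz. Hence on $U^1$
\[
|f^q_{\sigma^{jq}\xi}\Phi_i-f^q_{\sigma^{jq}\xi'}\Phi_i|\le C^q\vartheta^{\ell q}\le e^{-q},
\]
because $\ell\to\infty$ as $i\to\infty$. The lift of $U^0$ is convex, so (N1) gives $|\Phi_i(z)-\Phi_i(z')|\ge|z-z'|/2$ there. By (N3), $|g_{\sigma^{jq}\xi}-g_{\sigma^{jq}\xi'}|\le2e^{-q}$, and so $|\psi_{\sigma^{jq}\xi}-\psi_{\sigma^{jq}\xi'}|\le Cqe^{-q}$ on $U^1$. By \eqref{eq:S}, the functions $S_{\sigma^{jq}\xi}$ and $S_{\sigma^{jq}\xi'}$ differ on $U^2$ by at most a fixed power of $q$ times $e^{-q}$. Summing over $j$ proves the lemma.
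\end{proof}

\begin{proposition}\label{pro:select}
For every $P\in W^\ell$ there is a coherent set $W'$, all of whose words begin with $P$, such that
\[
\#W'\ge(\#W)^{b-2\ell}e^{-\sqrt q}.
\]
\end{proposition}
\begin{proof}
There are $(\#W)^{b-2\ell}$ words $w\in W^b$ which begin and end with $P$. For each of them let $\bar w\in[W]$ be the periodic sequence obtained by repeating $w$. The functions $M_{\bar w}$ are bounded by $1$ on $\mc U^2$. Lemma \ref{lem:count} applies, because $\delta=i^{-2}$ while $\log q\ge(3/2)^i\log2$. It gives a set $W'$ of the stated size on which these functions differ by at most $\mu^2/2$ on $\mc U^3$.

Let $\xi\in[W']$ and $w=\xi_0\dots\xi_{Q-1}$. The neighboring blocks of $\xi$ also begin and end with $P$, so $\xi$ and $\bar w$ agree on $[-\ell q,Q+\ell q)$. By Lemma \ref{lem:local}, $|M_\xi-M_{\bar w}|\le\mu^2/4$. Thus $W'$ is coherent.
\end{proof}

For the Thue--Morse sequence the words are given, and we select the frequency instead. Let $\Omega$ be the set of Diophantine vectors $\omega\in\R^d$ such that
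\begin{equation}\label{eq:omega}
\dist(q_i\omega,\Z^d)\le q_i^{-1/4}\qquad\text{for all large }i .
\end{equation}

\begin{lemma}\label{lem:omega}
The set $\Omega$ is dense in $\R^d$.
\end{lemma}
\begin{proof}
Adding a vector with dyadic rational coordinates preserves $\Omega$, so it suffices to show that $\Omega\neq\emptyset$. Choose the binary digits of the coordinates of $\omega\in[0,1]^d$ independently and uniformly, except that the digits in positions $p_i+1,\dots,p_i+\lceil p_i/4\rceil$ are $0$ for every $i$. Then \eqref{eq:omega} holds.

For large $n$, at least $n/4$ of the first $n$ digits of each coordinate are free. So a coordinate falls in a given interval of length $a$ with probability at most $Ca^{1/4}$. Given $m\ne0$, condition on all coordinates except one whose coefficient in $m$ is nonzero. The event $\dist(m\cdot\omega,\Z)<|m|^{-\tau}$ confines this coordinate to at most $|m|+2$ intervals of length $2|m|^{-\tau}$. Its probability is therefore at most $C|m|^{1-\tau/4}$, which is summable for $\tau>4(d+1)$. Also $m\cdot\omega\notin\Z$ almost surely. By the Borel--Cantelli lemma, $\omega$ is almost surely Diophantine.
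\end{proof}

Let $\varsigma$ be the substitution $0\mapsto01$, $1\mapsto10$, and let $W_i^{\rm TM}=\{\varsigma^{p_i}(0),\varsigma^{p_i}(1)\}$.

\begin{proposition}\label{pro:tm}
Let $Y=\{0,1\}^\Z$, $\pi(\xi)=\xi_0/2$ and $\omega\in\Omega$. If $i_0$ is large enough, then $W^{\rm TM}_{i+1}$ is coherent for any normal form of order $i\ge i_0$ for $W^{\rm TM}_i$.
\end{proposition}
\begin{proof}
Here $f_\xi^q$ depends only on $\xi_0\dots\xi_{q-1}$. By (N3) and the injectivity of $\Phi_i$, the same is true of $S_\xi$. Denote by $S^a$ its value on the block $\varsigma^{p_i}(a)$, and let $\Delta=S^0-S^1$, so that $|\Delta|\le1$ on $U^1$.

The $j$-th block of $\varsigma^{p_{i+1}}(a)$ is $\varsigma^{p_i}(a+t_j \bmod2)$. Thus $M_\xi$ takes two values on $[W^{\rm TM}_{i+1}]$. Writing $b=2^p$ and $\mc LF=F\circ T_i^q$, their difference is
\begin{equation}\label{eq:prouhet}
\sum_{j=0}^{b-1}(-1)^{t_j}\mc L^j\Delta=\prod_{l=0}^{p-1}\bigl(1-\mc L^{2^l}\bigr)\Delta .
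\end{equation}

Let $n=10N+5$, which is less than $p$ if $i_0$ is large. For $l<n$, by \eqref{eq:shear} and \eqref{eq:omega}, the map $T_i^{2^lq}$ fixes $y$ and moves $x$ by at most $2^nq^{-1/4}$ modulo $\Z^d$. Suppose that $|F|\le a$ on $U(r',s/2)$. By Cauchy's estimate, on $U(r'-\delta/n,s/2)$ we have
\[
|(1-\mc L^{2^l})F|\le Cn2^n\delta^{-1}q^{-1/4}a\le q^{-1/5}a .
\]
Applying the first $n$ factors in \eqref{eq:prouhet} therefore gives a function $F$ with $|F|\le q^{-2N-1}$ on $U^2$. The remaining factors produce a sum of at most $b\le q$ terms $\pm F\circ T_i^{jq}$ with $j<b$. So \eqref{eq:prouhet} is bounded by $q^{-2N}=\mu^2$ on $U^3$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:tm}}\label{sec:proof}

Both theorems are consequences of the following criterion. We derive them from it first, and prove the criterion afterwards.

\begin{theorem}\label{th:criterion}
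Suppose that for each $i\ge i_0$ the set $W_i$ has a normal form of order $i$. Let
\[
X_i=\bigcup_{t\in\Z}\sigma^t[W_i],\qquad X=\bigcap_{i\ge i_0}X_i .
\]
Then the set of signals $\{(\pi(\sigma^n\xi))_{n\in\Z}:\xi\in X\}$ is stable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:tm}]
The set $\Omega$ is dense by Lemma \ref{lem:omega}. By Lemma \ref{lem:start} and Propositions \ref{pro:step} and \ref{pro:tm}, each $W_i^{\rm TM}$ with $i\ge i_0$ has a normal form of order $i$. The corresponding set $X$ contains the Thue--Morse subshift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
After recoding, we may assume that $Y$ is defined by a primitive transition matrix. Fix a symbol, and let $W_{i_0}$ be the set of allowed words of length $q_{i_0}$ which begin with that symbol and may be followed by it. Then $[W_{i_0}]\subset Y$. By the Perron--Frobenius theorem, $q_{i_0}^{-1}\log\#W_{i_0}>\ent(Y)-\eta/2$ if $i_0$ is large. By Lemma \ref{lem:start}, $W_{i_0}$ has a normal form.

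Let $(v_i)_{i\ge i_0}$ be a list in which every finite word appears infinitely often. Given $W_i$ with its normal form, choose $P\in W_i^\ell$, where $\ell=\lfloor\sqrt{b_i}\rfloor$. We take $P$ to contain $v_i$ whenever this is possible. Let $W_{i+1}$ be given by Proposition \ref{pro:select}. It has a normal form by Proposition \ref{pro:step}, so the induction continues. The subshifts $X_i$ decrease, and by Theorem \ref{th:criterion} their intersection $X$ gives a stable set of signals.

To estimate the entropy, let $H_i=q_i^{-1}\log\#W_i$. Then $\ent(X_i)\ge H_i$. Since $b_i\ge q_i^{1/2}$, Proposition \ref{pro:select} gives
\[
H_{i+1}\ge H_i-2q_i^{-1/4}\log\#\mc A-q_i^{-1}.
\]
If $i_0$ is large, the total loss is less than $\eta/2$. For each $n$, the subshifts $X$ and $X_i$ have the same words of length $n$ once $i$ is large, by compactness. The number of these words is at least $e^{n\ent(X_i)}$. Hence $\ent(X)\ge\inf_iH_i>\ent(Y)-\eta$.

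Finally, let $v$ be a word which occurs in $X$. For all large $i$ it occurs in a word of $W_i^2$. Choosing such an $i$ with $v_i=v$, we see that $v$ occurs in every word of $W_{i+1}$. So it occurs with bounded gaps in every element of $X$. Thus $X$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Let $\xi\in X$. For each $i$ choose an integer $n_i\in[q_i/2,3q_i/2)$ such that $\xi^i=\sigma^{-n_i}\xi\in[W_i]$. For $|n|\le q_i/2$, $|\im\theta|<\rho/16$ and $\lambda\in\Lambda(\rho/10)$, define
\[
K_n^i(\theta,\lambda)=f^{t}_{\xi^i}\,\Phi_i(\theta-t\omega,0),\qquad t=n_i+n\in[0,2q_i].
\]
For $t\le q_i$, condition (N3) shows that this is well defined and within $c_i$ of $(\theta,0)$. For $t>q_i$ we write
\[
f^t_{\xi^i}\Phi_i=f^{t-q_i}_{\sigma^{q_i}\xi^i}\,\Phi_i\,g_{\xi^i}.
\]
Since $g_{\xi^i}(x,0)=(x+q_i\omega,0)+O_*(\mu_i)$ lies in $U_i^1$, we may apply (N3) again. In both cases $|K_n^i(\theta,\lambda)-(\theta,0)|\le1$. By construction,
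\begin{equation}\label{eq:finite}
f^\lambda_{\pi(\sigma^n\xi)}\bigl(K^i_n(\theta,\lambda)\bigr)=K^i_{n+1}(\theta+\omega,\lambda)\qquad(|n|<q_i/2).
\end{equation}

Moreover, $K_n^i$ is holomorphic and $K^i_n(\theta,0)=(\theta,0)$. The Schwarz lemma on the complex line through $\lambda$ gives
\[
|K^i_n(\theta,\lambda)-(\theta,0)|\le\max_j|\lambda_j|\qquad\text{if }\max_j|\lambda_j|\le1 .
\]

Now put $C_0=C_1/\eps_*$, and let $(f_u)$ be an $\eps$-perturbation with $\eps$ so small that $C_0\eps<\rho/16$. Let $\lambda^i$ be the truncations from \S\ref{sec:param}. By \eqref{eq:coef}, the real analytic maps $K_n^i(\cdot,\lambda^i)$ are within $C_0\eps$ of $(\theta,0)$. By Montel's theorem and a diagonal argument, along a subsequence of $i$ they converge locally uniformly, for every $n\in\Z$, to maps $K_n$. Passing to the limit in \eqref{eq:finite} gives \eqref{eq:torus}.
\end{proof}

\section{Proof of Corollary \ref{cor:duffing}}\label{sec:duffing}

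Let $(x,I)$ be action-angle variables for $\frac12\dot v^2+\frac14v^4$, with $x\in\T$ and $I$ the enclosed area. By homogeneity, this energy equals $E(I)=cI^{4/3}$, and $v=I^{1/3}V(x)$ with $V$ real analytic. The equation $\ddot v+v^3=\cos2\pi u$ has Hamiltonian
\[
E(I)-I^{1/3}V(x)\cos2\pi u .
\]
Fix $\omega\in\Omega\subset\R$ and $h(y)=\omega y+y^2/2$. Choose $\rho$ so small that $V$ is holomorphic and bounded for $|\im x|<5\rho$.

For a large integer $j$, define $I_j$ by $E'(I_j)=\omega+j$, and let $a_j=1/E''(I_j)$. Then $I_j\asymp j^3$ and $a_j\asymp j^2$. Substitute $I=I_j+a_jy$ and divide the Hamiltonian by $a_j$. Up to a constant, it becomes
\[
(\omega+j)y+\tfrac12y^2+O(1/j),
\]
uniformly for $|\im u|<2\rho$ and $(x,y)\in U(5\rho)$. Translation of $x$ by the integer $j$ is the identity. So the time-one maps form an $O(1/j)$-perturbation of $T$.

Suppose that the signal $(\xi_n/2)_{n\in\Z}$ is stable. For each large $j$ we obtain Jordan curves $\Gamma_{j,n}$ around the origin of the plane, on which $I=I_j(1+o(1))$ uniformly in $n$. The flow of \eqref{eq:duffing} from time $n$ to time $n+1$ takes $\Gamma_{j,n}$ to $\Gamma_{j,n+1}$. It is a homeomorphism of the plane, so it takes the interior of the first curve to the interior of the second. Every initial condition lies inside some $\Gamma_{j,0}$, and hence every solution is bounded at integer times. Between integer times, one of the proper functions
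\[
E_\pm=\tfrac12\dot v^2+\tfrac14v^4\mp v
\]
is conserved. Thus $(\xi_n)_{n\ge0}\in\mc B$.

By Theorem \ref{th:tm}, $\mc B$ contains the Thue--Morse sequence. By Theorem \ref{th:main}, it contains one-sided subshifts of entropy arbitrarily close to $\log2$. The Hausdorff dimension of such a subshift, viewed in $[0,1]$, is its entropy divided by $\log2$ \cite{furstenberg}. So $\mc B$ has dimension one.

For the measure of $\mc B$ we argue as in Kakutani's random ergodic theorem \cite{kakutani}. Let $F_\pm$ be the time-one maps of $E_\pm$, and fix a disk in the plane. Let $\varphi(z)$ be the probability, for independent uniform digits $\xi_n$, that the solution starting at $z$ is in this disk at all integer times $n\ge0$. Then
\[
0\le\varphi\le\tfrac12(\varphi\circ F_++\varphi\circ F_-).
\]
The maps $F_\pm$ preserve area and $L^2$ is strictly convex, so $\varphi=\varphi\circ F_+=\varphi\circ F_-$ almost everywhere.

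Each $E_\pm$ has a single critical point. The period of its level curves is an analytic function of the energy which tends to $0$ at infinity, so it is irrational for almost every energy. Hence $\varphi$ is almost everywhere a function of $E_+$, and also a function of $E_-$. Since $(E_+,E_-)$ are local coordinates where $\dot v\ne0$, the function $\varphi$ is almost everywhere constant on each of the half-planes $\pm\dot v>0$. It vanishes outside the disk, so $\varphi=0$ almost everywhere. Now exhaust the plane by disks and apply Fubini's theorem. For almost every $\xi$, almost every solution of \eqref{eq:duffing} is unbounded, so $\mc B$ has measure zero. \qed

\end{document}
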